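\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\numberwithin{equation}{section}

\begin{document}

\title{One illumination determines three piecewise constant parameters in quantitative photoacoustic tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Naetar and Scherzer proved that piecewise constant absorption, diffusion and Gr\"uneisen coefficients are determined by photoacoustic data at one wavelength, provided that the gradient of the fluence is transversal to the interfaces and that two reference values are known.

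We remove both requirements. Under the Robin boundary condition, \emph{any single} known illumination that leaves a part of the boundary dark determines all three coefficients. The interfaces are unknown and need only be Lipschitz outside a set of zero capacity, and uniqueness holds among all measurable coefficients with finitely many values. When nothing is known at the boundary, we describe all coefficients that fit one measurement. We also show that, in three or more dimensions, uniqueness fails for every illumination if the assumption on the interfaces is dropped.

\paragraph*{Keywords.} Quantitative photoacoustic tomography, single measurement, discontinuous coefficients, convex integration

\paragraph*{AMS subject classifications.} 35R30, 35R05, 35J25, 92C55

\section{Introduction}

In photoacoustic tomography, light absorbed in a body produces a pressure wave, whose initial value $\H$ is computed from acoustic measurements. \emph{Quantitative} photoacoustic tomography (qPAT) asks for the material parameters behind $\H$.

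Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. In the diffusion model, the fluence $u$ and the data $\H$ are related to the absorption coefficient $\mu$, the diffusion coefficient $D$ and the Gr\"uneisen coefficient $\Gamma$ by
\begin{equation}\label{eq:pde}
-\div(D\nabla u)+\mu u=0,\qquad \H=\Gamma\mu u\qquad\text{in }\Omega .
\end{equation}
Light enters and leaves the body according to the Robin condition
\begin{equation}\label{eq:robin}
D\nabla u\cdot\nu+\kappa u=g\qquad\text{on }\partial\Omega ,
\end{equation}
where $\nu$ is the outer unit normal and $\kappa>0$ is a known constant. An \emph{illumination} is any $g\in L^\infty(\partial\Omega)$ with $g\ge0$ and $g\not\equiv0$.

We call $(\mu,D,\Gamma)$ a \emph{medium} if each of the three functions is measurable and takes finitely many values, all positive. Functions and sets that agree almost everywhere are identified. A \emph{fluence} is a weak solution $u\in H^1(\Omega)$ of the differential equation in \eqref{eq:pde} with $u\ge0$ and $u\not\equiv0$. It is continuous and positive in $\Omega$ \cite[Chapter 8]{GT}. Each illumination produces exactly one fluence.

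For smooth parameters, Bal and Ren \cite{BR11} proved that no number of illuminations at one wavelength determines $\mu$, $D$ and $\Gamma$ together. Naetar and Scherzer \cite{NS} obtained uniqueness for piecewise constant parameters, without using boundary data. They require $\nabla u\cdot\nu\neq0$ somewhere on every interface, and almost everywhere on the interfaces across which $\Gamma\mu$ and $\mu/D$ do not jump. They also require the values of $(\mu,\Gamma)$ or $(D,\Gamma)$ in one region. To secure transversality they propose three or more illuminations with linearly independent gradients, and they note that no way of enforcing this was known. A variational method for the piecewise constant model is given in \cite{BMNS}.

Capdeboscq and Dai \cite{CD} later showed that, for separated $C^2$ interfaces, sufficiently large generic families of solutions satisfy such a Jacobian condition. The generic set depends on the unknown coefficients. For more regular coefficients, see Alberti \cite{Alb} on random illuminations. Alessandrini, Di Cristo, Francini and Vessella \cite{ADFV} avoid conditions on the gradient. They recover Lipschitz continuous $\mu$ and $D$ stably from two illuminations when $\Gamma$ and $D|_{\partial\Omega}$ are known. Recovering one coefficient from one solution goes back to Richter \cite{Ric} and Alessandrini \cite{Ale}; see \cite{HMN} for a piecewise analytic coefficient of class $C^1$.

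We prove that one measurement is enough and that no condition on $\nabla u$ is needed. The true medium is assumed to be \emph{regular}, that is, to have Lipschitz interfaces outside a set of zero capacity (Section \ref{sub:regular}). This includes every partition into finitely many piecewise $C^1$ Lipschitz domains. The competing media are arbitrary.
\begin{itemize}
\item[(1)] If $\operatorname{ess\,inf}g=0$, then $g$ and $\H$ determine $\mu,D,\Gamma$, without reference values. For any other $g$, one reference value of any one parameter suffices (Proposition \ref{prop:main}, our main result).
\item[(2)] If $\partial\Omega$ is connected, then for each regular medium at most one continuous illumination, up to a factor, needs such a reference value (Proposition \ref{prop:exceptional}).
\item[(3)] In the setting of \cite{NS}, where no boundary data are known, we find all media that produce the same $\H$. For inclusions in a homogeneous background, the reference values of \cite{NS} and any single measurement give uniqueness (Proposition \ref{prop:structure}).
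\item[(4)] For $d\ge3$, uniqueness fails for every $g$ if neither medium is assumed to be regular, even when $\mu$ and $\Gamma$ are known (Proposition \ref{prop:rough}).
\end{itemize}

As in \cite{Ric}, we read \eqref{eq:pde} as a transport equation for $D$. For two media with the same data, it shows that no light crosses the boundary of a level set of $\tilde D/D$ inside $\Omega$. Every level set absorbs light, so it must be supplied through $\partial\Omega$, where \eqref{eq:robin} applies. The main technical step is a chain rule for normal traces. Such rules are known for bounded fields of bounded variation or deformation \cite{ACM}, but near a Lipschitz interface $\nabla u$ need not be of this kind. We use non-tangential limits and the idea of Nagumo's uniqueness criterion \cite{Nag} instead.

Section \ref{sec:illposed} contains the non-uniqueness result and Section \ref{sec:unique} the uniqueness results; the two are independent. After a conclusion, two appendices supply the regularity of the fluence and the chain rule.

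\section{Ill-posedness of qPAT with irregular partitions}\label{sec:illposed}

We first show that having finitely many values is not, by itself, enough for uniqueness. The proof uses convex integration with laminates, as developed in \cite{MS} and applied to isotropic elliptic equations in \cite{AFS} and to the chain rule for the divergence in \cite{CGSW}. Step 1 is a form of the classical description of two-phase laminates (see \cite{Mil}). Non-uniqueness for measurable scalar conductivities with boundary data was recently announced in \cite{OAI}. Here the solutions have to agree in the interior.

\begin{proposition}\label{prop:rough}
Let $d\ge3$ and $0<\alpha<1$. Let $u$ be a fluence of a medium $(\mu,D,\Gamma)$ for which $\mu$ and $D$ are constant on a nonempty open set $O\subset\Omega$. Then there are a ball $B\Subset O$, measurable functions $\sigma\colon B\to\{\alpha,1/\alpha\}$ and $s\colon B\to\{-1,1\}$, and a function $v$ with $v=u$ outside $B$, such that $v$ is a fluence of each of the media
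\[
(\mu,D_t,\Gamma),\qquad D_t=\begin{cases}(1+ts)\,\sigma D&\text{in }B,\\ D&\text{in }\Omega\setminus B,\end{cases}\qquad -1<t<1 .
\]
\end{proposition}

These media are pairwise different. They have the same data $\Gamma\mu v$, and $v$ satisfies every boundary condition that $u$ does.

\begin{proof}
Dividing the equation by a constant, we assume $D=1$ and $\Delta u=ku$ in $O$, with $k>0$. Choose $B$ so that $\nabla u\ne0$ on $\overline B$. Put $\beta=1/\alpha$ and $A=\alpha+\beta>2$.

\emph{Step 1: two phases.} With $|e\wedge j|^2=|e|^2|j|^2-(e\cdot j)^2$, let
\[
W=\{(e,j)\in\R^d\times\R^d:\ |e|^2+|j|^2+2|e\wedge j|<A\,e\cdot j\}.
\]
This set is open, its slices $W_e=\{j:(e,j)\in W\}$ are convex, and $e\in W_e$ for $e\ne0$. For orthogonal vectors $\tau,\eta$ consider the line
\begin{equation}\label{eq:line}
e(\lambda)=\tau+(A-\lambda)\eta,\qquad j(\lambda)=\lambda\tau+\eta .
\end{equation}
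Put $\rho(\lambda)=\lambda(A-\lambda)-1=(\lambda-\alpha)(\beta-\lambda)$. On this line,
\[
A\,e\cdot j-|e|^2-|j|^2=\rho\,(|\tau|^2+|\eta|^2),\qquad |e\wedge j|=|\rho|\,|\tau|\,|\eta| .
\]
Hence $(e(\lambda),j(\lambda))\in W$ if and only if $\alpha<\lambda<\beta$ and $|\tau|\neq|\eta|$. Moreover, $j(\lambda)=\lambda e(\lambda)$ for $\lambda\in\{\alpha,\beta\}$.

Every $(e,j)\in W$ lies on such a line. Indeed, the quadratic polynomial $\lambda\mapsto(j-\lambda e)\cdot(e-(A-\lambda)j)$ has discriminant $(A\,e\cdot j-|e|^2-|j|^2)^2-4|e\wedge j|^2>0$, so it has a real root $\lambda_0$. For $\lambda\in\{\alpha,\beta\}$ its value is $-|j-\lambda e|^2/\lambda$, which is nonzero because $(e,\lambda e)\notin W$. Thus $\rho(\lambda_0)\neq0$. The orthogonal vectors
\[
\tau=\frac{(A-\lambda_0)j-e}{\rho(\lambda_0)},\qquad \eta=\frac{\lambda_0e-j}{\rho(\lambda_0)}
\]
give $(e,j)=(e(\lambda_0),j(\lambda_0))$.

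\emph{Step 2: splitting the flux.} Define subsets of $\R^{3d}$ by
\begin{align*}
U&=\{(e,\theta j,(1-\theta)j'):\ 0<\theta<1,\ j,j'\in W_e\},\\
K&=\{(e,\sigma e,0),\ (e,0,\sigma e):\ e\in\R^d,\ \sigma\in\{\alpha,\beta\}\},\\
\Lambda&=\{(a\xi,\bar p_1,\bar p_2):\ a\in\R,\ |\xi|=1,\ \bar p_1\cdot\xi=\bar p_2\cdot\xi=0\}.
\end{align*}
The set $U$ is open, and its slices with fixed $e$ are convex. By the definition of $W$,
\begin{equation}\label{eq:coercive}
|z|^2\le A\,e\cdot(p_1+p_2)\qquad\text{for }z=(e,p_1,p_2)\in U .
\end{equation}
For open $T\subset U$, let $T'$ be the union of all closed segments in $U$ that have their direction in $\Lambda$ and both endpoints in $T$. This is an open set containing $T$. We claim that, for every $\epsilon>0$,
\begin{equation}\label{eq:hull}
T''=U\qquad\text{if }T=\{z\in U:\dist(z,K)<\epsilon\}.
\end{equation}

Let $(e,j)\in W$ and $0<\delta<1$ with $2\delta\beta^2|j|<\epsilon$, and take a line \eqref{eq:line} through $(e,j)$. The open segment $(e(\lambda),(1-\delta)j(\lambda),\delta j(\lambda))$, $\alpha<\lambda<\beta$, lies in $U$, and its direction $(-\eta,(1-\delta)\tau,\delta\tau)$ lies in $\Lambda$. Since $|j(\lambda)|\le\beta^2|j|$ on $[\alpha,\beta]$, its ends are at distance less than $\epsilon$ from $K$. Shortening it slightly, we get $(e,(1-\delta)j,\delta j)\in T'$. In the same way, $(e,\delta j,(1-\delta)j)\in T'$.

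Now let $z=(e,\theta j,(1-\theta)j')\in U$. For small $\delta>0$, the linear system
\[
z=\theta\,(e,(1-\delta)l,\delta l)+(1-\theta)\,(e,\delta l',(1-\delta)l')
\]
has a solution $(l,l')$, which tends to $(j,j')$ as $\delta\to0$. So both points on the right lie in $T'$ for small $\delta$. The segment between them lies in $U$, by convexity of the slices. Its direction has the form $(0,\bar p_1,\bar p_2)$ and belongs to $\Lambda$ because $d\ge3$. This proves \eqref{eq:hull}.

\emph{Step 3: oscillations.} Let $X$ be the set of smooth maps $z=(\nabla v,p_1,p_2)\colon\overline B\to U$ such that
\[
\div p_1=\div p_2=\tfrac k2v\ \text{ in }B,\qquad (v,p_1,p_2)=(u,\tfrac12\nabla u,\tfrac12\nabla u)\ \text{ near }\partial B .
\]
It contains $(\nabla u,\frac12\nabla u,\frac12\nabla u)$. It is bounded in $L^2(B)$, by \eqref{eq:coercive} and
\[
\int_B\nabla v\cdot(p_1+p_2)\,dx=\int_{\partial B}u\,\nabla u\cdot\nu\,dS-k\int_Bv^2\,dx .
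\]
We claim: if $T\subset U$ is open, $z\in X$ and $|\{z\notin T'\}|<\epsilon$, then $z$ is a weak $L^2$ limit of maps $z_n\in X$ with $|\{z_n\notin T\}|<\epsilon$.

By continuity and Vitali's theorem, we can cover $\{z\in T'\}$, up to arbitrarily small measure, by finitely many disjoint balls in $B$ with the following property. For each ball there are $\bar z=(a\xi,\bar p_1,\bar p_2)\in\Lambda$, possibly zero, and $t_-<0<t_+$ such that, for $x$ in the ball, $z(x)+[t_-,t_+]\bar z$ stays in a compact subset of $U$ and $z(x)+t_\pm\bar z$ in a compact subset of $T$.

Fix one such ball. Let $\chi$ be a cutoff function supported in it, with $0\le\chi\le1$ and $\chi=1$ on most of the ball. Let $\Phi$ be smooth and periodic, with $\Phi''\in[t_-,t_+]$ everywhere and $\Phi''\in\{t_-,t_+\}$ on most of a period. With $\psi_n=n^{-2}\chi\,\Phi(n\,x\cdot\xi)$, add to $v$ and $p_i$ the functions
\[
a\,\xi\cdot\nabla\psi_n\qquad\text{and}\qquad(\Delta\psi_n)\bar p_i-(\nabla^2\psi_n)\bar p_i+\tfrac k2a\psi_n\xi ,
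\]
respectively. This preserves $\div p_i=\frac k2v$ and changes $z$ by $\chi\,\Phi''(n\,x\cdot\xi)\bar z+O(1/n)$, uniformly in $x$. For large $n$ the new map takes its values in $U$, and in $T$ on most of the ball. It converges weakly to $z$. Doing this in all the balls proves the claim.

\emph{Step 4: the limit.} Using \eqref{eq:hull} and applying Step 3 twice at each stage, we choose $z_1,z_2,\ldots\in X$ such that
\[
|\{\dist(z_{n+1},K)\ge2^{-n}\}|<2^{-n},\qquad|\langle z_{n+1}-z_n,z_l\rangle_{L^2}|\le2^{-n}\quad(l\le n).
\]
For $m>n$ it follows that $0\le\norm{z_m-z_n}^2\le\norm{z_m}^2-\norm{z_n}^2+2^{2-n}$. Hence the bounded sequence $\norm{z_n}$ converges, and $(z_n)$ is a Cauchy sequence in $L^2(B)$.

The limit $(\nabla v,p_1,p_2)$ takes its values in $K$ almost everywhere, and $v-u\in H^1_0(B)$. Thus $p_1=\frac{1+s}2\sigma\nabla v$ and $p_2=\frac{1-s}2\sigma\nabla v$ with $\sigma,s$ as in the statement. Extend $(v,p_1,p_2)$ by $(u,\frac12\nabla u,\frac12\nabla u)$. Then $\div p_i=\frac k2v$ holds weakly in $O$, so $D_t\nabla v=(1+t)p_1+(1-t)p_2$ has divergence $kv$ there. Finally, $v\ge0$ by the maximum principle.
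\end{proof}

\section{Uniqueness from a single measurement}\label{sec:unique}

\subsection{Regular media}\label{sub:regular}

A \emph{chart} is a set that, after a rigid motion, has the form $Q=\{|x'|<r,\ |x_d|<2Lr\}$, together with the graph $S\subset Q$ of an $L$-Lipschitz function $h$ with $h(0)=0$. We write $Q^+$ and $Q^-$ for the parts of $Q$ above and below $S$, and $\nu$ for the outer normal of $Q^+$. A compact set $Z$ has \emph{zero capacity} if there are smooth functions $0\le\eta_n\le1$, equal to $1$ near $Z$, that tend to $0$ in $H^1(\R^d)$. This is the case if $Z$ has $\sigma$-finite $(d-2)$-dimensional Hausdorff measure, and it implies that $Z$ has zero surface measure (see \cite[Section 4.7]{EG}).

A medium is \emph{regular} if there is a compact set $Z$ of zero capacity such that every point of $\overline\Omega\setminus Z$ is the centre of a chart of one of two types:
\begin{itemize}
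\item \emph{interior:} $\overline Q\subset\Omega$, and $\mu,D$ are constant on $Q^+$ and on $Q^-$ (the constants may agree);
\item \emph{boundary:} $Q\cap\Omega=Q^+$, and $\mu,D$ are constant on $Q^+$.
\end{itemize}
There is no condition on the level sets of $\Gamma$.

\begin{example}
Let $\mu,D$ be constant on disjoint Lipschitz domains $\Omega_1,\ldots,\Omega_M\subset\Omega$ whose closures cover $\Omega$. Let $Z$ consist of the points that lie in at least three of the sets $\overline\Omega_1,\ldots,\overline\Omega_M,\R^d\setminus\Omega$. Charts exist at all other points. So for $d=3$ the medium is regular if the junction set $Z$ has $\sigma$-finite length.

The condition on $Z$ is automatic if all boundaries are piecewise $C^1$, that is, contained in finitely many compact pieces of $C^1$ hypersurfaces. Indeed, if all pieces through a point $y$ have the same tangent plane, then at most two of the above sets have positive density at $y$, and $y\notin Z$ by the cone property. Hence $Z$ is covered by the transversal intersections of the hypersurfaces, which are $(d-2)$-dimensional manifolds.
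\end{example}

The capacity condition only serves to cut off test functions near $Z$. The uniqueness proofs also work if $Z$ merely has zero surface measure and $\nabla u$ is bounded near $Z$, since one can then take $\eta_n\to0$ in $W^{1,1}$. This applies to the touching smooth inclusions of \cite{LN}.

\subsection{Media with the same data}

Fix a medium and a fluence $u$. For measurable $E\subset\Omega$ put
\[
L_E(\varphi)=\int_E D\nabla u\cdot\nabla\varphi+\mu u\varphi\,dx .
\]
We call $E$ \emph{insulated} if $L_E(\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega)$. This says that $E$ exchanges no light with $\Omega\setminus E$. The next result uses no boundary condition.

\begin{proposition}\label{prop:structure}
Let $(\mu,D,\Gamma)$ be a regular medium with a fluence $u$ and data $\H$. A medium $(\tilde\mu,\tilde D,\tilde\Gamma)$ has a fluence $\tilde u$ with data $\H$ if and only if
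\begin{equation}\label{eq:gauge}
(\tilde\mu,\tilde D,\tilde\Gamma)=\Big(w\mu,\ wD,\ \frac{\Gamma}{cw}\Big),\qquad w=\sum_{i=1}^Nw_i1_{E_i},
\end{equation}
with a constant $c>0$, distinct constants $w_i>0$, and a partition of $\Omega$ into insulated sets $E_i$ of positive measure. In this case $\tilde u=cu$, and no $E_i$ is contained in a compact subset of $\Omega$.

In particular, if $D$ and $\tilde D$ are each constant outside a compact subset of $\Omega$, then $w$ is constant. If moreover one of the pairs $(\mu,\Gamma)$, $(D,\Gamma)$ is the same for both media on a set of positive measure, the media coincide.
\end{proposition}

\begin{proof}
If \eqref{eq:gauge} holds, then $\sum_iw_iL_{E_i}=0$ on $C_c^\infty(\Omega)$. So $cu$ is a fluence of the second medium, with data $\H$.

Conversely, let the data agree. The function $\tilde u/u$ is continuous, and almost everywhere equal to $\Gamma\mu/(\tilde\Gamma\tilde\mu)$, which has finitely many values. It is therefore a constant $c$, and $u$ solves the equations of both media. Put $w=\tilde D/D$, let $E_i=\{w=w_i\}$ be its level sets of positive measure, and write $L_i=L_{E_i}$. We have to show that $\tilde\mu=w\mu$ and that the $E_i$ are insulated.

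\emph{Away from the interfaces.} Let $G\subset\Omega$ be an open set on which $\mu,D$ are constant. There $b=\nabla u$ is smooth and $\div b=\mu u/D>0$. As $\nabla b=0$ almost everywhere on $\{b=0\}$, this set has measure zero. The two equations give
\[
b\cdot\nabla w=(\tilde\mu-w\mu)\,u/D\in L^\infty_{\rm loc}(G)
\]
in the sense of distributions. Near a point with $b\ne0$, choose coordinates in which $b$ is a coordinate vector field. On almost every line in that direction, $w$ agrees almost everywhere with a Lipschitz function. This function is constant, because $w$ has finitely many values. Hence $\tilde\mu=w\mu$ in $G$, and $b\cdot\nabla1_{E_i}=0$ in $G\cap\{b\ne0\}$.

Let $\zeta\colon\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Multiply a test function by $\zeta(|b|/\epsilon)$. Since $|b\cdot\nabla(\zeta(|b|/\epsilon))|\le C|\nabla b|\,1_{\{0<|b|<2\epsilon\}}$ tends to $0$ in $L^1_{\rm loc}(G)$, we obtain
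\begin{equation}\label{eq:invariant}
\int_{E_i}\div(\varphi b)\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(G).
\end{equation}
Such sets $G$ cover almost all of $\Omega$, so $\tilde\mu=w\mu$ in $\Omega$. The two equations now read
\begin{equation}\label{eq:two}
\sum_iL_i=0,\qquad\sum_iw_iL_i=0\qquad\text{on }C_c^\infty(\Omega).
\end{equation}

\emph{Across the interfaces.} Let $Q$ be an interior chart. By \eqref{eq:invariant} and Lemma \ref{lem:trace}, applied on both sides of $S$, there are two measurable partitions $(F_i^\pm)$ of $S$ with
\begin{equation}\label{eq:jump}
L_i(\varphi)=\int_{F_i^+}q^+\varphi\,dS-\int_{F_i^-}q^-\varphi\,dS\qquad\text{for }\varphi\in C_c^\infty(Q).
\end{equation}
Here $q^\pm\in L^1_{\rm loc}(S)$ are the limits of $D\nabla u\cdot\nu$ from $Q^\pm$. The first identity in \eqref{eq:two} gives $q^+=q^-$. The second gives $\sum_iw_i1_{F_i^+}=\sum_iw_i1_{F_i^-}$ on $\{q^+\ne0\}$. Since the $w_i$ are distinct, $F_i^+$ and $F_i^-$ agree on that set. Thus $L_i=0$ on $C_c^\infty(Q)$.

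By a partition of unity, $L_i((1-\eta_n)\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega)$. Letting $n\to\infty$ shows that $E_i$ is insulated.

\emph{The remaining assertions.} If $E_i$ lay in a compact subset of $\Omega$, a test function equal to $1$ on $E_i$ would give $\int_{E_i}\mu u\,dx=0$, which is impossible. So $N=1$ if $w$ is constant near $\partial\Omega$. Either pair of reference values then forces $w=c=1$.
\end{proof}

Suppose that the partition into Lipschitz regions is known, so that each $E_i$ is a union of regions. Join two regions if the flux through their common interface is not identically zero. By \eqref{eq:jump}, the data determine the medium up to the two constants $c,w$ if and only if the resulting graph is connected. In \cite[Proposition 2]{NS}, all neighbouring regions are required to be joined.

\subsection{Using the illumination}

From now on the fluences satisfy \eqref{eq:robin}. By Lemma \ref{lem:bounds}, they are continuous and positive on $\overline\Omega$.

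\begin{lemma}\label{lem:balance}
In Proposition \ref{prop:structure}, let $u$ and $\tilde u=cu$ be produced by illuminations $g$ and $\tilde g$. On $\partial\Omega$ put
\[
q=g-\kappa u,\qquad\tilde q=\tilde g/c-\kappa u,\qquad F_i=\{q\ne0,\ \tilde q=w_iq\}.
\]
Then $q=\tilde q=0$ almost everywhere outside $\bigcup_iF_i$, and $L_{E_i}(\varphi)=\int_{F_i}q\varphi\,dS$ for all $\varphi\in C^\infty(\R^d)$. In particular,
\begin{equation}\label{eq:balance}
\int_{F_i}q\,dS=\int_{E_i}\mu u\,dx>0\qquad\text{for every }i .
\end{equation}
\end{lemma}

\begin{proof}
The weak forms of the two Robin problems are
\[
\sum_iL_i(\varphi)=\int_{\partial\Omega}q\varphi\,dS,\qquad\sum_iw_iL_i(\varphi)=\int_{\partial\Omega}\tilde q\varphi\,dS .
\]
In a boundary chart $Q$, Lemma \ref{lem:trace} gives a partition $(F_i^+)$ of $S$ with $L_i(\varphi)=\int_{F_i^+}q^+\varphi\,dS$ for $\varphi\in C_c^\infty(Q)$. Hence $q^+=q$, and $\tilde q=w_iq$ on $F_i^+$. This proves the first assertion, and it shows that $F_i^+\cap\{q\ne0\}=F_i\cap S$.

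The formula for $L_i(\varphi)$ therefore holds in boundary charts. In interior charts both sides vanish. So it holds for $(1-\eta_n)\varphi$, and for $\varphi$ in the limit, because both sides are continuous on $H^1(\Omega)$. Taking $\varphi=1$ gives \eqref{eq:balance}.
\end{proof}

\begin{proposition}\label{prop:main}
Let $(\mu,D,\Gamma)$ be a regular medium and $(\tilde\mu,\tilde D,\tilde\Gamma)$ any medium. Suppose that they produce the same data for one illumination $g$. Then the media coincide in each of the following cases:
\begin{itemize}
\item[(a)] $\operatorname{ess\,inf}_{\partial\Omega}g=0$;
\item[(b)] one of the three parameters is the same for both media on a set of positive measure.
\end{itemize}
More precisely, if the media differ, then $g/u$ takes only finitely many values on $\partial\Omega$, all greater than $\kappa$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:structure}, and Lemma \ref{lem:balance} with $\tilde g=g$. On $F_i$, the relation $\tilde q=w_iq$ becomes
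\begin{equation}\label{eq:algebra}
(1-cw_i)\,g=c\,(1-w_i)\,\kappa u .
\end{equation}
By \eqref{eq:balance}, $g>\kappa u>0$ on a subset of $F_i$ of positive measure. At a point of this subset, \eqref{eq:algebra} shows that
\[
c=1\iff w_i=1\iff cw_i=1 .
\]
This holds for every $i$. If $c=1$, the media thus coincide by \eqref{eq:gauge}.

Let $c\ne1$. Then $w_i\ne1$ and $cw_i\ne1$ for all $i$. By \eqref{eq:gauge}, each of the three parameters differs almost everywhere, which excludes (b). The equalities $q=\tilde q=0$ would give $g=\kappa u=g/c$, which is impossible as $u>0$. So the $F_i$ cover $\partial\Omega$. By \eqref{eq:algebra}, $g/u$ is constant on $F_i$, and by \eqref{eq:balance} this constant exceeds $\kappa$. In particular $g\ge\kappa\min_{\overline\Omega}u>0$, which excludes (a).
\end{proof}

For continuous illuminations we can say exactly when a reference value is needed.

\begin{proposition}\label{prop:exceptional}
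Let $\partial\Omega$ be connected, $g$ continuous and $(\mu,D,\Gamma)$ regular. Then $g$ and $\H$ determine the medium if and only if $g$ is not a constant multiple of $u|_{\partial\Omega}$. For a given medium, at most one $g$ is exceptional in this sense, up to a positive factor.
\end{proposition}

\begin{proof}
If uniqueness fails, the continuous function $g/u$ has finitely many values and is therefore constant. Conversely, let $g=\lambda u$ on $\partial\Omega$. Testing the equation with $1$ gives $\lambda>\kappa$. For any constant $w>0$, put $c=\lambda/(\kappa+w(\lambda-\kappa))$. Then $cu$ is the fluence produced by $g$ in the medium \eqref{eq:gauge}, and the data are the same.

Finally, let $g_1=\lambda_1u_1$ and $g_2=\lambda_2u_2$ be exceptional, with $\lambda_2\le\lambda_1$. Test the equation of $u_2$ with $u_2$ and that of $u_1$ with $u_2^2/u_1$. Subtracting gives Picone's identity
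\[
\int_\Omega Du_1^2\,|\nabla(u_2/u_1)|^2\,dx=(\lambda_2-\lambda_1)\int_{\partial\Omega}u_2^2\,dS\le0 ,
\]
so $u_2/u_1$ is constant.
\end{proof}

\begin{example}
Let $\Omega$ be the unit ball of $\R^3$, $\mu=D=\Gamma=1$ and $u=\sinh|x|/|x|$. The corresponding $g$ is constant and exceptional, so (a) and (b) cannot both be dropped. Moreover, $\nabla u$ is radial, so every cone with vertex $0$ is insulated. Multiplying $\mu,D$ by a constant in such a cone, and dividing $\Gamma$ by it, changes neither $u$ nor $\H$. Hence Dirichlet data cannot replace $g$ in Proposition \ref{prop:main}(b). This is a radial version of an example in \cite[Section 3]{NS}.
\end{example}

\subsection{Unknown beam profiles and perturbed data}

If the light enters through a homogeneous patch, its profile need not be known.

\begin{proposition}
Let a regular medium and an arbitrary medium produce the same data for illuminations $g$ and $\tilde g$ that vanish outside a closed set $\Sigma\subsetneq\partial\Omega$. Suppose that $D$ and $\tilde D$ are each constant in a neighbourhood of $\Sigma$. Then $\tilde\mu=\mu$ and $\tilde D=D$, and there is a constant $c>0$ with $\tilde\Gamma=\Gamma/c$ and $\tilde g=cg$.
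\end{proposition}

\begin{proof}
One level set, say $E_1$, contains the part of $\Omega$ near $\Sigma$. For $i\ge2$, the functional $L_i$ vanishes on test functions supported near $\Sigma$, so $F_i\cap\Sigma$ is a null set by Lemma \ref{lem:balance}. Then $q=-\kappa u<0$ on $F_i$, contrary to \eqref{eq:balance}. Thus $N=1$ and $\tilde q=w_1q$ on $\partial\Omega$. Outside $\Sigma$ we have $\tilde q=q\ne0$, so $w_1=1$.
\end{proof}

Since competing media need not be regular, a bound on the total variation is enough to make approximate reconstructions converge.

\begin{proposition}\label{prop:convergence}
Let $(\mu,D,\Gamma)$ be regular and $\operatorname{ess\,inf}g=0$. Let $(\mu_n,D_n,\Gamma_n)$ be media whose parameters each have at most $M$ values, all in $[1/M,M]$, and total variation at most $M$. If their data for $g$ tend to $\H$ in $L^1(\Omega)$, then $(\mu_n,D_n,\Gamma_n)\to(\mu,D,\Gamma)$ in $L^1(\Omega)$.
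\end{proposition}

\begin{proof}
By compactness, every subsequence has a further subsequence along which the parameters converge almost everywhere and their sets of values converge. The limit $(\tilde\mu,\tilde D,\tilde\Gamma)$ is then a medium. Its fluence $\tilde u$ satisfies
\[
\norm{u_n-\tilde u}_{H^1}\le C\big(\|(D_n-\tilde D)\nabla\tilde u\|_{L^2}+\norm{(\mu_n-\tilde\mu)\tilde u}_{L^2}\big)\to0 .
\]
So its data are $\H$, and it equals $(\mu,D,\Gamma)$ by Proposition \ref{prop:main}.
\end{proof}

\section{Conclusion}

One photoacoustic image, taken with any known illumination that leaves part of the surface dark, determines the three parameters of a regular medium. Critical points of the fluence and tangencies at interfaces do not affect this. Some regularity of the true medium is necessary when $d\ge3$, while none is needed for its competitors. We have not treated junction sets of positive capacity near which $\nabla u$ is unbounded, nor pairs of irregular media in the plane. Proposition \ref{prop:convergence} gives no rate of convergence.

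\appendix

\section{Regularity of the fluence}

The two lemmas of this appendix follow from known elliptic theory.

\begin{lemma}\label{lem:bounds}
For every medium and illumination, the solution of \eqref{eq:pde}, \eqref{eq:robin} is continuous and positive on $\overline\Omega$.
\end{lemma}

\begin{proof}
Solutions of Robin problems with bounded measurable coefficients and bounded data on a Lipschitz domain are H\"older continuous up to the boundary \cite{Nit}. Testing with the negative part of $u$ gives $u\ge0$, and Harnack's inequality gives $u>0$ in $\Omega$.

Put $v=-\log(u+\epsilon)$. For bounded $\varphi\in H^1(\Omega)$ with $\varphi\ge0$, the test function $\varphi/(u+\epsilon)$ yields
\[
\int_\Omega D\nabla v\cdot\nabla\varphi\,dx\le\int_\Omega\mu\varphi\,dx+\kappa\int_{\partial\Omega}\varphi\,dS\le C\norm{\varphi}_{W^{1,1}} .
\]
Fix a ball $B\Subset\Omega$ and take $\varphi=(v-t)_+$ with $t\ge\sup_B(-\log u)$. This function vanishes on $B$, so the Poincar\'e and H\"older inequalities give $\norm{\varphi}_{H^1}\le C|\{v>t\}|^{1/2}$. By Sobolev's inequality, for some $p>2$,
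\[
|\{v>s\}|\le C(s-t)^{-p}\,|\{v>t\}|^{p/2}\qquad(s>t).
\]
Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} now bounds $v$ from above, uniformly in $\epsilon$.
\end{proof}

We say that $x\to y\in S$ \emph{non-tangentially} if $\dist(x,S)\ge a|x-y|$ for some fixed $a>0$. We use two results on a bounded Lipschitz domain $G\subset\R^d$, $d\ge3$, with connected boundary.
\begin{itemize}
\item[(F1)] If a harmonic function in $H^1(G)$ has a weak normal derivative in $L^2(\partial G)$, then its gradient has a non-tangential maximal function in $L^2(\partial G)$ and non-tangential limits almost everywhere \cite{JK,Ver}.
\item[(F2)] The single layer potential of $\phi\in L^2(\partial G)$ has inner and outer normal derivatives $(\mp\frac12+\mathcal K^*)\phi\in L^2(\partial G)$ \cite{Ver}, and $\lambda-\mathcal K^*$ is invertible on $L^2(\partial G)$ for real $\lambda$ with $|\lambda|>\frac12$ \cite{EFV}.
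\end{itemize}

\begin{lemma}\label{lem:nt}
Let $u$ be a fluence and $Q$ an interior chart, or let $u$ also satisfy \eqref{eq:robin} and $Q$ be a boundary chart. Then $b=\nabla u$ is smooth in $Q^+$, has bounded divergence there, and has the following properties.
\begin{itemize}
\item[(N1)] For almost every $y\in S$ there is a vector $b(y)$ such that $b(x)\to b(y)$ and $|x-y|\,|\nabla b(x)|\to0$ as $x\to y$ non-tangentially in $Q^+$.
\item[(N2)] $b(\cdot+te_d)\to b$ in $L^1_{\rm loc}(S)$ as $t\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
In $Q^+$, the function $u$ is bounded and $\Delta u=ku$ with a constant $k$. If $d=2$ we add a dummy variable, so we may assume $d\ge3$.

We first show that the weak normal derivative of $u|_{Q^+}$ on $S$ is in $L^2_{\rm loc}(S)$. In a boundary chart this follows from \eqref{eq:robin}. In an interior chart, let $D^\pm$ be the values of $D$ on $Q^\pm$. If they agree, then $u\in H^2_{\rm loc}(Q)$. Otherwise let $\gamma=D^+$ in $Q^+$ and $\gamma=D^-$ in the rest of $\R^d$. For $\chi\in C_c^\infty(Q)$,
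\[
\div(\gamma\nabla(\chi u))=\gamma f+\psi\,dS
\]
with a compactly supported $f\in L^2(\R^d)$ and $\psi\in L^2(\partial Q^+)$. Let $P\in H^2_{\rm loc}$ be the Newtonian potential with $\Delta P=f$. Then $\div(\gamma\nabla(\chi u-P))=\psi_1\,dS$ with $\psi_1\in L^2(\partial Q^+)$. By (F2) with $\lambda=\frac{D^++D^-}{2(D^+-D^-)}$, a single layer potential with an $L^2$ density solves the same equation. Both solutions vanish at infinity, so they agree by the maximum principle. This proves the assertion.

For almost every $s\in(0,1)$, the coarea formula and Lebesgue's differentiation theorem show that $\nabla u\in L^2(Q^+\cap\partial(sQ))$ and that Green's formula holds in $G=Q^+\cap sQ$. So $u$ has a normal derivative in $L^2(\partial G)$. Subtract from $u$ the Newtonian potential of $ku1_G$, which is $C^1$, and apply (F1). We obtain the limits $b(y)$, and (N2) follows by dominated convergence.

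Finally, $\Delta(b-b(y))=kb$. On the ball $B$ with centre $x$ and radius $\rho=a|x-y|/2$, the interior gradient estimate gives
\[
\rho\,|\nabla b(x)|\le C\sup_B|b-b(y)|+C\rho^2\sup_B|b| .
\]
The right-hand side tends to $0$ as $x\to y$ non-tangentially.
\end{proof}

\section{Derivation of the chain rule for normal traces}

The following lemma says that measurable sets which are invariant under the flow of $\nabla u$ do not mix on reaching a Lipschitz surface.

\begin{lemma}\label{lem:trace}
Let $b\in L^1(Q^+)$ be a smooth vector field with bounded divergence that satisfies (N1) and (N2). Let $E_1,\ldots,E_N$ be a measurable partition of $Q^+$ such that $\int_{E_i}\div(\varphi b)\,dx=0$ for all $\varphi\in C_c^\infty(Q^+)$. Then there is a measurable partition $F_1,\ldots,F_N$ of $S$ with
\[
\int_{E_i}\div(\varphi b)\,dx=\int_{F_i}\varphi\,b\cdot\nu\,dS\qquad\text{for all }\varphi\in C_c^\infty(Q).
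\]
\end{lemma}

\begin{proof}
\emph{Step 1: averaged traces.} Apply the hypothesis to the Lipschitz function $\varphi\zeta_\epsilon$, where $\zeta_\epsilon=\min\{1,((x_d-h(x'))/\epsilon-1)_+\}$. This gives
\[
\int_{E_i}\zeta_\epsilon\div(\varphi b)\,dx=\frac1\epsilon\int_\epsilon^{2\epsilon}\!\int_S(1_{E_i}\varphi\,b)(y+te_d)\cdot\nu(y)\,dS(y)\,dt .
\]
Along a sequence $\epsilon\to0$, the functions $\epsilon^{-1}\int_\epsilon^{2\epsilon}1_{E_i}(\cdot+te_d)\,dt$ converge weakly-$*$ in $L^\infty(S)$ to functions $\theta_i\ge0$ with $\sum_i\theta_i=1$. By (N2),
\begin{equation}\label{eq:theta}
\int_{E_i}\div(\varphi b)\,dx=\int_S\theta_i\,\varphi\,b\cdot\nu\,dS .
\end{equation}
It remains to prove that $\theta_i\theta_j=0$ for $i\ne j$ almost everywhere on $\{b\cdot\nu\ne0\}$, since the rest of $S$ can be assigned to $F_1$. As $-b$ satisfies the same hypotheses, it suffices to treat $\{b\cdot\nu<0\}$.

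\emph{Step 2: a region with uniform bounds.} Let $y\in S$ be a point where $h$ is differentiable, (N1) holds and $b(y)\cdot\nu(y)<0$. Both $e_d$ and $b(y)$ lie in the open half-space $\{z\cdot\nu(y)<0\}$. We can therefore choose, from fixed countable families, a cone $C=\{z:z\cdot\omega>\delta|z|\}$ with $|\omega|=1$, $\delta>0$ and $e_d\in C$, a closed ball $V\subset C$, and $r_0>0$, such that
\begin{equation}\label{eq:uniform}
x\in Q^+,\qquad b(x)\in V,\qquad|x-y|\,|\nabla b(x)|\le m/2
\end{equation}
for all $x\in y+\overline C$ with $0<|x-y|\le r_0$. Here $m=\min_{z\in V}|z|>0$.

For fixed $(C,V,r_0)$, the points $y\in S$ with this property form a Borel set. By inner regularity, it is enough to consider a compact set $F$ of points as above that share the same $(C,V,r_0)$, with $\operatorname{diam}F<\delta r_0/4$. Fix $y_0\in F$ and put
\[
\ell(x)=(x-y_0)\cdot\omega,\qquad\rho=\delta r_0/2,\qquad R=(F+C)\cap\{\ell<\rho\}.
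\]
Every point of $\overline R$ has the form $y+z$ with $y\in F$, $z\in\overline C$ and $|z|<r_0$. By \eqref{eq:uniform}, both $R$ and $\overline R\setminus F$ lie in $Q^+$, and $b\in V$ there.

Since $C$ is an open convex cone containing $e_d$, the set $F+C$ is the region above a Lipschitz graph in the coordinates of $Q$. Let $S'$ be the part of this graph in $\{\ell<\rho\}$. Then $F\subset S'$, and the normals of $S$ and $S'$ agree almost everywhere on $F$. On $S'$ we have $b(\cdot+te_d)\to b$ pointwise and boundedly. Repeating Step 1 for $R$, along a subsequence of the same $\epsilon$, gives
\begin{equation}\label{eq:thetaR}
\int_{E_i\cap R}\div(\varphi b)\,dx=\int_{S'}\theta_i'\,\varphi\,b\cdot\nu\,dS\qquad\text{for }\varphi\in C_c^\infty(\{\ell<\rho\}).
\end{equation}
On $F$ the same functions are averaged as before, so $\theta_i'=\theta_i$ there.

\emph{Step 3: flow coordinates.} In $R$ we have $b\in V\subset C$ and $b\cdot\omega\ge\delta m$. Hence the forward trajectory of $b$ from any point of $R$ stays in $F+C$ until it meets the top $\Pi=(F+C)\cap\{\ell=\rho\}$, which it does transversally and in finite time. The backward trajectory $Y(\xi,t)$ from $\xi\in\Pi$ stays in $R$ for a maximal time interval $0<t<T(\xi)<\infty$. It then converges to a point $\pi(\xi)\in S'$, and $\pi$ is a Borel map.

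Thus $Y$ is a diffeomorphism from $\{(\xi,t):0<t<T(\xi)\}$ onto $R$. Its Jacobian $J>0$ satisfies $\partial_tJ=-(\div b)J$. So $J$ is bounded, has a limit at $t=T(\xi)$, and
\[
(\div(\varphi b)\circ Y)\,J=-\partial_t\big((\varphi\circ Y)J\big).
\]
By the hypothesis on $E_i$, the function $1_{E_i}\circ Y$ does not depend on $t$. It therefore equals $1_{A_i}(\xi)$ almost everywhere, with disjoint Borel sets $A_i\subset\Pi$. Integrating in $t$, we see that the left-hand side of \eqref{eq:thetaR} is
\[
-\int_{A_i}\varphi(\pi(\xi))\,J(\xi,T(\xi))\,d\xi .
\]
Consequently, the measure $\theta_i|b\cdot\nu|\,dS$ on $F$ is the image under $\pi$ of a measure on $A_i\cap\pi^{-1}(F)$.

\emph{Step 4: only one trajectory leaves a point of $F$.} Let $\gamma_1,\gamma_2$ be trajectories of $b$ in $R$, defined for small $t>0$, that tend to the same $y\in F$ as $t\downarrow0$. Since $V$ is convex, both $\gamma_1(t)$ and $\gamma_2(t)$ lie in the ball $y+tV$. On this ball $|x-y|\ge mt$, so $|\nabla b|\le1/(2t)$ by \eqref{eq:uniform}. The distance $f=|\gamma_1-\gamma_2|$ therefore satisfies
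\[
f'(t)\le\frac{f(t)}{2t},\qquad f(t)\le t\operatorname{diam}V .
\]
So $f(t)/\sqrt t$ is nonincreasing and tends to $0$ as $t\downarrow0$. It follows that $f=0$.

Hence $\pi$ is injective on $\pi^{-1}(F)$. The sets $\pi(A_i)\cap F$ are thus pairwise disjoint, and they are Borel sets, being injective Borel images. By Step 3, the measures $\theta_i|b\cdot\nu|\,dS$ on $F$ are mutually singular. Since $b\cdot\nu\ne0$ on $F$, we get $\theta_i\theta_j=0$ almost everywhere on $F$ for $i\ne j$.
\end{proof}

\end{document}
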